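# A short proof that the hemisphere is almost calibrated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Züst constructed an exact two-form on the injective hull of the Riemannian circle. He proved that its comass at distance $\varepsilon$ from the hemisphere is $1+O(\varepsilon^\xi)$ for every $\xi<2$, and deduced that the hemisphere is stationary among fillings of arbitrary topology. We prove the comass estimate using a change of variable, a first-order Taylor expansion and Parseval's identity, and we give a direct deduction of the filling estimate. The error term improves to $O(\varepsilon^2\log^2(1/\varepsilon))$, which we show is optimal for the comass.

## 1. Introduction

### Setting

Let $H\subset\mathbb R^3$ be the closed upper unit hemisphere with its intrinsic metric $d$. Its boundary $\mathbf S^1$ consists of the points $e_\alpha=(\cos\alpha,\sin\alpha,0)$. Put
$$E=\{f:\mathbb R\to\mathbb R \;:\; f\text{ is 1-Lipschitz and } f_{\alpha+\pi}=\pi-f_\alpha\},$$
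with the supremum distance. This is the injective hull of $\mathbf S^1$, but we will not use injectivity.

A point $x\in H$ gives the function $h^x_\alpha=d(x,e_\alpha)$ in $E$. In this way we regard $H$ and $\mathbf S^1$ as subsets of $E$. The two conditions defining $E$ give $\|f-h^{e_\alpha}\|_\infty=f_\alpha$. Hence
$$E_r:=\{f\in E:\operatorname{dist}(f,\mathbf S^1)\ge r\}=\{f\in E: r\le f\le\pi-r\}.$$

For $f\in E\setminus\mathbf S^1$ and $\alpha<\beta<\alpha+\pi$, set
$$c_{\alpha\beta}(f)=\frac{\cos(\beta-\alpha)-\cos f_\alpha\cos f_\beta}{\sin f_\alpha\sin f_\beta},\qquad p_{\alpha\beta}(f)=\frac{1-c_{\alpha\beta}(f)^2}{\sin^2(\beta-\alpha)}.$$
For $v,w\in L^\infty([0,\pi))$, define
$$\omega_f(v\wedge w)=\frac1\pi\iint_{0<\alpha<\beta<\pi}p_{\alpha\beta}(f)\,(v_\alpha w_\beta-v_\beta w_\alpha)\,d\alpha\,d\beta .$$
Expanding the square shows that this is the form called $\tilde\omega$ in [Z1].

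The *John ellipse* of a normed plane is the ellipse of largest area in its unit ball. The *inscribed Riemannian area* $\mu^{\rm ir}$ is the Haar measure that gives this ellipse area $\pi$. We write $\mu^{\rm ir}(v\wedge w)$ for the area of the parallelogram spanned by $v,w$. The *comass* $\|\omega_f\|$ is the least $M$ such that $|\omega_f(v\wedge w)|\le M\mu^{\rm ir}(v\wedge w)$ for all $v,w$. The corresponding mass $\mathbf M_{\rm ir}$ of rectifiable currents is recalled in Section 3.

### Results

Let $\ell(0)=0$ and
$$\ell(\varepsilon)=\varepsilon\log\Big(1+\frac1\varepsilon\Big)=\int_0^1\frac{\varepsilon}{\varepsilon+t}\,dt\qquad(\varepsilon>0).$$
This function is increasing.

**Theorem 1.** *For every $r>0$ there is a constant $C$ such that all $f\in E_r$ satisfy*
$$\big|\,\|\omega_f\|-1\,\big|\le C\,\ell\big(\operatorname{dist}(f,H)\big)^2 .$$

**Theorem 2.** *For every $r\in(0,\pi/2)$ there is a constant $C$ with the following property. Let $S,T$ be real rectifiable 2-currents with compact support in a metric space $X$. Suppose that*

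1. *$S$ is isometric to $[\![H]\!]$;*
2. *$\partial T=\partial S$;*
3. *$T\llcorner N_r=S\llcorner N_r$, where $N_r$ is the $r$-neighbourhood of the boundary circle inside $\operatorname{spt}S$.*

*Then, with $\delta=\sup_{q\in\operatorname{spt}T}\operatorname{dist}(q,\operatorname{spt}S)$,*
$$\mathbf M_{\rm ir}(T)\ge2\pi-C\,\ell(\delta)^2 .$$

For $1<\xi<2$ we have $\varepsilon/(\varepsilon+t)\le(\varepsilon/t)^{\xi/2}$, so
$$\ell(\varepsilon)^2\le 4(2-\xi)^{-2}\,\varepsilon^\xi\qquad\text{for all }\varepsilon\ge0 .$$
Theorems 1 and 2 therefore contain both main theorems of Züst [Z1, Theorems 1.1 and 1.2]. Those are the same statements with error $C(r,\xi)\,\varepsilon^\xi$ in place of $C(r)\,\ell(\varepsilon)^2$.

### Previous work

Gromov [G] conjectured that every orientable Riemannian isometric filling of $\mathbf S^1$ has area at least $2\pi$. This is known for discs [G] and in genus one [BCIK]. For arbitrary topology, Chen, Li and Zhong [CLZ] proved the lower bound $14\zeta(3)/\pi$, and $5.40154$ in the orientable case. Züst [Z2] obtained $11\pi^2/20$, and a bound above $5.5$ by linear programming. These global bounds do not imply the estimates near the hemisphere.

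To my knowledge, the only previous proof of those estimates is in [Z1]. It expresses the comass as a maximum over plane paths and tracks the maximizing path as $f$ varies. It uses:

- weak\* compactness to obtain a maximizer, and variational arguments for its regularity;
- Fuglede's isoperimetric stability theorem [F];
- local strict concavity and a bootstrap between $L^2$ and $L^\infty$;
- cancellations in the explicit second derivatives of $p_{\alpha\beta}$.

### What is new

The proof below needs none of these steps. We parametrize the circle by the visual angle from a nearby point of $H$. Then $\omega_f$ becomes a small perturbation of a single quadratic form on $L^2$, with eigenvalues $1/n$ for $n$ odd. The gap between $1$ and $1/3$ bounds all paths at once, so no maximizer has to be found.

The error term $\ell^2$ is also new. Section 4, which is not needed for Theorems 1 and 2, shows that it is optimal in Theorem 1.

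Several ingredients have precedents. The visual angle occurs in [Z1] as the phase of the maximizer, and visual measures are central to the method of Burago and Ivanov (see [I, §3]). The diagonalization is Hurwitz's proof of the isoperimetric inequality [Hu], and it is followed by the usual second-order perturbation bound for an isolated eigenvalue. Parseval's identity and a vanishing first variation are used in [CLZ] to bound the comass of a different form. Theorem 2 follows the calibration strategy of [Z1], with an explicit map into $E_r$.

## 2. Proof of Theorem 1

We may assume $0<r<\pi/2$. In this section and the next, $C$ and the constants in $O(\cdot)$ depend only on $r$. We prove the following estimate, and deduce Theorem 1 at the end of the section.

**Proposition 3.** *Let $f\in E_r$ and $h=h^x\in E_r$, and put $\varepsilon=\|f-h\|_\infty$. Then $\big|\|\omega_f\|-1\big|\le C\ell(\varepsilon)^2$.*

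### Step 1. Two elementary facts

Write $\gamma=v+iw$ and $\omega_f(\gamma)=\omega_f(v\wedge w)$. Extend $\gamma$ to $\mathbb R$ by $\gamma_{\alpha+\pi}=-\gamma_\alpha$. With the notation $z_1\times z_2=\operatorname{Im}(\bar z_1z_2)$, we have $v_\alpha w_\beta-v_\beta w_\alpha=\gamma_\alpha\times\gamma_\beta$.

The first fact is
$$\|\omega_f\|=\sup\{\omega_f(\gamma):|\gamma|\le1\text{ a.e.}\}.\tag{1}$$
Indeed, $|\gamma|\le1$ a.e. says that the ellipse $\{av+bw:a^2+b^2\le1\}$ lies in the unit ball of $L^\infty$. This implies $\mu^{\rm ir}(v\wedge w)\le1$, which gives "$\ge$". Conversely, every plane has a basis $v,w$ for which this ellipse is the John ellipse and $\omega_f(v\wedge w)\ge0$. For that basis, $|\gamma|\le1$ and $\mu^{\rm ir}(v\wedge w)=1$. The ratio $|\omega_f|/\mu^{\rm ir}$ depends only on the plane, so "$\le$" follows.

The second fact is
$$0\le p_{\alpha\beta}(f)\le\sin^{-4}r.\tag{2}$$
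To see this, put $a=\beta-\alpha$ and $c=c_{\alpha\beta}(f)$. Since $|f_\alpha-f_\beta|\le a$,
$$0\le1-c=\frac{\cos(f_\alpha-f_\beta)-\cos a}{\sin f_\alpha\sin f_\beta}\le\frac{1-\cos a}{\sin^2r}.$$
Replacing $(\alpha,\beta)$ by $(\beta,\alpha+\pi)$ changes the signs of $c$ and $\cos a$. So also $0\le1+c\le(1+\cos a)/\sin^2r$. Multiplying the two bounds gives (2).

### Step 2. The visual angle

Let $z=\sin(\min h)\ge\sin r$ be the third coordinate of $x$. Choose a positively oriented orthonormal basis $(x,b_1,b_2)$ of $\mathbb R^3$, with $b_1$ the direction at $x$ of the geodesic to $e_0$. Then
$$e_\alpha=\cos h_\alpha\;x+\sin h_\alpha\,\big(\cos\nu(\alpha)\,b_1+\sin\nu(\alpha)\,b_2\big)\tag{3}$$
for a smooth function $\nu$ with $\nu(0)=0$.

Write $s=\nu(\alpha)$, $t=\nu(\beta)$ and $\tau=t-s$. Computing $\langle e_\alpha,e_\beta\rangle$ and $\det(x,e_\alpha,e_\beta)$ from (3) gives
$$c_{\alpha\beta}(h)=\cos\tau,\qquad z\sin(\beta-\alpha)=\sin h_\alpha\sin h_\beta\sin\tau .\tag{4}$$
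Letting $\beta\to\alpha$ in the second identity gives $\nu'=z/\sin^2h\ge\sin r$. The same identity shows that, as $\beta$ increases from $\alpha$, the first zero of $\sin\tau$ is at $\beta=\alpha+\pi$. Hence $\nu(\alpha+\pi)=\nu(\alpha)+\pi$. Squaring the identity gives
$$\nu'(\alpha)\nu'(\beta)=\frac{\sin^2\tau}{\sin^2(\beta-\alpha)}.$$
Therefore
$$p_{\alpha\beta}(f)\,d\alpha\,d\beta=K\,ds\,dt,\qquad\text{where }K=\frac{1-c_{\alpha\beta}(f)^2}{\sin^2\tau}.$$
By (2) and $\nu'\ge\sin r$, we have $0\le K\le C$. If $f=h$, then $K\equiv1$.

From now on we regard $f,h,\gamma$ as functions of $s$. The integrand $K\,\gamma(s)\times\gamma(t)$ is invariant under $(s,t)\mapsto(t,s+\pi)$. The triangle $0<s<t<\pi$ and its image under this map tile the parallelogram $0<s<\pi$, $0<\tau<\pi$. Thus
$$\omega_f(\gamma)=\frac1{2\pi}\int_0^\pi\!\!\int_0^\pi K\;\gamma(s)\times\gamma(s+\tau)\,ds\,d\tau .\tag{5}$$
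In particular, the path $\gamma_0(s)=e^{is}$ satisfies
$$\omega_h(\gamma_0)=1.\tag{6}$$

### Step 3. The kernel to first order

Put $k(s)=\cot h(s)$. The third coordinate of (3) shows that $k$ is a linear combination of $\cos s$ and $\sin s$, with coefficients at most $1/z$ in absolute value. Hence $|k'|\le C$, and
$$k(t)-k(s)\cos\tau=k'(s)\sin\tau,\qquad k(s)-k(t)\cos\tau=-k'(t)\sin\tau .$$

The function $c=(\cos a-\cos y_1\cos y_2)/(\sin y_1\sin y_2)$ has partial derivatives
$$\partial_{y_1}c=\cot y_2-c\cot y_1,\qquad\partial_{y_2}c=\cot y_1-c\cot y_2 .$$
At $(a,y_1,y_2)=(\beta-\alpha,h(s),h(t))$ we have $c=\cos\tau$. So these derivatives equal $k'(s)\sin\tau$ and $-k'(t)\sin\tau$ there.

Define
$$g=(f-h)\,k',\qquad\Delta g=g(s+\tau)-g(s).$$
Then $|g|\le C\varepsilon$. Both factors of $g$ change sign under $s\mapsto s+\pi$, so $g$ is $\pi$-periodic. Consequently
$$\int_0^\pi\Delta g\,ds=0\qquad\text{for every }\tau.\tag{7}$$

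The function $1-c^2$ is smooth on the compact box $[0,\pi]\times[r,\pi-r]^2$. Taylor's formula therefore gives
$$1-c_{\alpha\beta}(f)^2=\sin^2\tau+2\sin\tau\cos\tau\,\Delta g+O(\varepsilon^2),$$
that is,
$$K=1+2\cot\tau\,\Delta g+O(\varepsilon^2/\sin^2\tau).\tag{8}$$

Put $m(\tau)=\varepsilon/(\varepsilon+\sin\tau)$. Then
$$|K-1|\le Cm(\tau),\qquad\big|(K-1)\sin\tau-2\cos\tau\,\Delta g\big|\le C\varepsilon\,m(\tau).\tag{9}$$
Where $\sin\tau\ge\varepsilon$, both bounds follow from (8), because $\varepsilon/\sin\tau\le\min(1,2m)$. Where $\sin\tau<\varepsilon$, they follow from $0\le K\le C$ and $|g|\le C\varepsilon$, because $m\ge\frac12$.

Since $\sin\tau\ge2\tau/\pi$ on $[0,\pi/2]$, we have $\int_0^\pi m\,d\tau\le\pi\ell(\varepsilon)$. Now integrate the second bound in (9) over $s$ and $\tau$. The term containing $\Delta g$ drops out by (7), and we obtain
$$|\omega_f(\gamma_0)-1|\le C\varepsilon\,\ell(\varepsilon).\tag{10}$$

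### Step 4. The spectral gap

For functions with $\gamma(s+\pi)=-\gamma(s)$, put $\|\gamma\|_2^2=\frac1\pi\int_0^\pi|\gamma|^2ds$. Define the real bilinear form
$$B(\gamma,\zeta)=\frac1{2\pi}\int_0^\pi\!\!\int_0^\pi(K-1)\;\gamma(s)\times\zeta(s+\tau)\,ds\,d\tau ,$$
so that $\omega_f(\gamma)=\omega_h(\gamma)+B(\gamma,\gamma)$. The first bound in (9) and the Cauchy–Schwarz inequality in $s$ give
$$|B(\gamma,\zeta)|\le\lambda\,\|\gamma\|_2\|\zeta\|_2,\qquad\lambda=C\ell(\varepsilon).$$

Let $|\gamma|\le1$, and expand $\gamma=\sum_{n\text{ odd}}a_ne^{ins}$. Then $\sum|a_n|^2\le1$. Multiplying $\gamma$ by a unit complex number does not change $\omega_f(\gamma)$, so we may assume $0\le a_1\le1$. The distance $\sigma=\|\gamma-\gamma_0\|_2$ then satisfies
$$\sigma^2\le2(1-a_1)\le2(1-a_1^2).$$
By (5) with $K\equiv1$ and Parseval's identity,
$$\omega_h(\gamma)=\frac12\int_0^\pi\sum_{n\text{ odd}}|a_n|^2\sin n\tau\,d\tau=\sum_{n\text{ odd}}\frac{|a_n|^2}{n}\le a_1^2+\frac{1-a_1^2}3\le1-\frac{\sigma^2}3 .$$
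Also,
$$B(\gamma,\gamma)-B(\gamma_0,\gamma_0)=B(\gamma-\gamma_0,\gamma)+B(\gamma_0,\gamma-\gamma_0)\le2\lambda\sigma .$$
Adding the last two inequalities and using (6), we get
$$\omega_f(\gamma)\le\omega_f(\gamma_0)+2\lambda\sigma-\frac{\sigma^2}3\le\omega_f(\gamma_0)+3\lambda^2 .$$
By (1),
$$\omega_f(\gamma_0)\le\|\omega_f\|\le\omega_f(\gamma_0)+3\lambda^2 .$$
Finally, $\varepsilon\le\pi$ implies $\varepsilon\le(1+\pi)\ell(\varepsilon)$. Together with (10), this proves Proposition 3. $\square$

**Proof of Theorem 1.** Let $h\in H$ be a point nearest to $f$, at distance $\varepsilon$. If $\varepsilon\le r/2$, then $f,h\in E_{r/2}$, and Proposition 3 applies with $r/2$ in place of $r$. If $\varepsilon>r/2$, then $\ell(\varepsilon)\ge\ell(r/2)>0$, while $\|\omega_f\|\le C$ by (1) and (2). $\square$

## 3. Proof of Theorem 2

### Currents and mass

We use only the standard description of rectifiable currents by charts [AK, §4]. Let $U$ be a real rectifiable 2-current with compact support. There are compact sets $A_j\subset\mathbb R^2$, bi-Lipschitz maps $\varphi_j:A_j\to\operatorname{spt}U$ with disjoint images, and densities $\theta_j\in L^1(A_j)$, such that
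$$U(\psi_0,\psi_1,\psi_2)=\sum_j\int_{A_j}\theta_j\,(\psi_0\circ\varphi_j)\;\nabla(\psi_1\circ\varphi_j)\times\nabla(\psi_2\circ\varphi_j)\,dy\tag{11}$$
for all Lipschitz functions $\psi_0,\psi_1,\psi_2$. The boundary is $\partial U(\psi_1,\psi_2)=U(1,\psi_1,\psi_2)$.

By [K], for almost every $y\in A_j$ there is a norm $\|\cdot\|_{j,y}$ on $\mathbb R^2$, the metric derivative, with
$$d(\varphi_j(y'),\varphi_j(y))=\|y'-y\|_{j,y}+o(|y'-y|).$$
Let $J_j(y)$ be the inscribed Riemannian area of the unit square for this norm. By definition,
$$\mathbf M_{\rm ir}(U)=\sum_j\int_{A_j}|\theta_j|\,J_j\,dy .$$
This mass is finite and is additive under restriction to complementary Borel sets. For a Riemannian surface it is the usual area.

### A map into $E_r$

Identify $\operatorname{spt}S$ with $H$, and let $D=\{x\in H:d(x,\mathbf S^1)\ge r\}$. In polar coordinates about the pole, the metric of $H$ is $d\vartheta^2+\sin^2\vartheta\,d\phi^2$ with $\vartheta\le\pi/2$. So the retraction $\rho:H\to D$ that replaces $\vartheta$ by $\min(\vartheta,\frac\pi2-r)$ is 1-Lipschitz.

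For $q\in X$, use McShane's extension formula to define
$$G_\alpha(q)=\min_{x\in H}\big(d(q,x)+d(\rho(x),e_\alpha)\big).$$
This function is 1-Lipschitz in $q$ and in $\alpha$, and it equals $h_\alpha^{\rho(q)}$ for $q\in H$. Let $\Phi_\alpha(q)$ be the truncation to $[r,\pi-r]$ of
$$\tfrac12\big(\pi+G_\alpha(q)-G_{\alpha+\pi}(q)\big).$$
Then $\Phi:X\to E_r$ is 1-Lipschitz, and $\Phi(x)=h^{\rho(x)}$ for $x\in H$.

For $q\in\operatorname{spt}T$, the function $\Phi(q)$ is thus within distance $\delta$ of some $h^{\rho(x)}\in E_r$. Proposition 3 gives
$$\|\omega_{\Phi(q)}\|\le1+\kappa\quad\text{for }q\in\operatorname{spt}T,\qquad\kappa=C\ell(\delta)^2.\tag{12}$$

### Integrating the form

For a current $U$ as above, put
$$I(U)=\frac1\pi\iint_{0<\alpha<\beta<\pi}U(p_{\alpha\beta}\circ\Phi,\Phi_\alpha,\Phi_\beta)\,d\alpha\,d\beta .$$

**Lemma 4.** *The number $I(U)$ is well defined, depends only on $\partial U$, and satisfies*
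$$|I(U)|\le\mathbf M_{\rm ir}(U)\,\sup_{q\in\operatorname{spt}U}\|\omega_{\Phi(q)}\| .$$

*Proof.* Extend the Lipschitz function $(\alpha,y)\mapsto\Phi_\alpha(\varphi_j(y))$ to a Lipschitz function on $\mathbb R\times\mathbb R^2$. By Rademacher's theorem, its $y$-gradient $\gamma^{j,y}_\alpha\in\mathbb R^2=\mathbb C$ exists almost everywhere and is jointly measurable. Since $\Phi_\alpha$ is 1-Lipschitz, for almost every $(\alpha,y)\in\mathbb R\times A_j$ we have
$$|\langle\gamma_\alpha^{j,y},v\rangle|\le\|v\|_{j,y}\qquad\text{for all }v\in\mathbb R^2 .$$

Fix $j$ and a typical $y$, and write $\gamma=\gamma^{j,y}$. Let $L$ be a linear map of positive determinant that takes the Euclidean unit disc onto the John ellipse of $\|\cdot\|_{j,y}$. Then $J_j(y)=1/\det L$, and
$$|L^{\mathsf T}\gamma_\alpha|\le1,\qquad\gamma_\alpha\times\gamma_\beta=J_j(y)\;(L^{\mathsf T}\gamma_\alpha)\times(L^{\mathsf T}\gamma_\beta).\tag{13}$$
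In particular, $|\gamma_\alpha\times\gamma_\beta|\le J_j(y)$. Together with (2), this gives absolute integrability. So (11) and Fubini's theorem yield
$$I(U)=\sum_j\int_{A_j}\theta_j(y)\,\omega_{\Phi(\varphi_j(y))}(\gamma^{j,y})\,dy.\tag{14}$$
By (1) and (13), $|\omega_f(\gamma^{j,y})|\le J_j(y)\|\omega_f\|$. This proves the inequality.

For fixed $\alpha,\beta$, the coefficient $p_{\alpha\beta}(f)$ is a smooth function of $(f_\alpha,f_\beta)\in(0,\pi)^2$. Let $P$ be a smooth antiderivative of it in the first variable. The chain rule in (11) gives
$$U(p_{\alpha\beta}\circ\Phi,\Phi_\alpha,\Phi_\beta)=U\big(1,P(\Phi_\alpha,\Phi_\beta),\Phi_\beta\big)=\partial U\big(P(\Phi_\alpha,\Phi_\beta),\Phi_\beta\big).$$
Hence $I(U)$ depends only on $\partial U$. $\square$

### Conclusion

Let $T'=T\llcorner(X\setminus N_r)$. By hypothesis 3, $T'-[\![D]\!]=T-S$. By hypothesis 2, it follows that $\partial T'=\partial[\![D]\!]$.

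On $D$ we have $\Phi_\alpha=d(\cdot,e_\alpha)$. Its gradient at $x$ is the unit vector pointing away from $e_\alpha$, which is $-e^{i\nu(\alpha)}$ in the frame $b_1,b_2$ of (3). So (6) and (14) give $|I([\![D]\!])|=\operatorname{area}(D)$. By Lemma 4 and (12),
$$\operatorname{area}(D)=|I(T')|\le(1+\kappa)\,\mathbf M_{\rm ir}(T').$$
Adding back the collar, we obtain
$$\mathbf M_{\rm ir}(T)=\mathbf M_{\rm ir}(T')+\operatorname{area}(N_r)\ge\frac{2\pi}{1+\kappa}\ge2\pi-2\pi\kappa .$$
This proves Theorem 2. $\square$

## 4. The error term in Theorem 1 is optimal

**Proposition 5.** *For every $r\in(0,\pi/2)$ there are $c_0>0$ and functions $f\in E_r\setminus H$, arbitrarily close to $H$, such that*
$$\|\omega_f\|\ge1+c_0\,\ell(\operatorname{dist}(f,H))^2 .$$

Thus Züst's comass estimate fails for $\xi=2$. It also follows that $\omega$ is not a calibration on any neighbourhood of the open hemisphere. Numerical evidence that $\omega$ is not a global calibration was reported in [Z1, §5.2].

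*Proof.* Fix $x$ with $r<d(x,\mathbf S^1)<\pi/2$, and use the notation of Section 2. Constants may now depend on $x$. Since $x$ is not the pole, $k'(s)=b\cos(s-s_0)$ for some $b>0$ and some $s_0$. Differentiating $\cos h_\alpha=\langle x,e_\alpha\rangle$ gives
$$(dh/d\alpha)^2=1-z^2/\sin^2h\le1-z^2<1 .$$

For a large odd integer $N$, put
$$\varepsilon=N^{-2},\qquad f(s)=h(s)+\varepsilon\sin N(s-s_0).$$
The perturbation changes sign under $s\mapsto s+\pi$ and tends to $0$ in $C^1$. Hence $f\in E_r$ for large $N$. We have
$$g=\frac{b\varepsilon}2\sum_{n=N\pm1}\sin n(s-s_0),\qquad\int_0^\pi(\Delta g)^2\,ds=\frac{\pi b^2\varepsilon^2}4\sum_{n=N\pm1}(1-\cos n\tau).$$

Consider
$$W=\frac1{2\pi}\int_0^\pi\!\!\int_0^\pi K\cos\tau\,\Delta g\,ds\,d\tau .$$
The region $\sin\tau<\varepsilon$ contributes $O(\varepsilon^2)$. On the remaining region, insert (8). Its constant term contributes $0$ by (7), and its remainder contributes $O(\varepsilon^2)$. Therefore
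$$W=\frac1\pi\int_{\sin\tau\ge\varepsilon}\frac{\cos^2\tau}{\sin\tau}\int_0^\pi(\Delta g)^2\,ds\,d\tau+O(\varepsilon^2).$$
The integrand is nonnegative, so for a lower bound we may keep only $1/N\le\tau\le1$. For $n=N\pm1$, integration by parts gives
$$\int_{1/N}^1\frac{1-\cos n\tau}{\tau}\,d\tau=\log N+O(1).$$
Hence $W\ge c_1\varepsilon^2\log N$ for some $c_1>0$ and all large $N$.

Now test (1) with $\gamma(s)=e^{i(s+\Lambda g(s))}$, where $\Lambda\in\mathbb R$. We have
$$\gamma(s)\times\gamma(s+\tau)=\sin(\tau+\Lambda\Delta g)\ge\sin\tau+\Lambda\cos\tau\,\Delta g-\tfrac12\Lambda^2(\Delta g)^2 .$$
Since $K$ is nonnegative and bounded, (5) and (10) give
$$\|\omega_f\|\ge1-C\varepsilon^2\log N+\Lambda W-C\Lambda^2\varepsilon^2 .$$
Take $\Lambda=c_1\log N/(2C)$. For large $N$ this yields
$$\|\omega_f\|\ge1-C\varepsilon^2\log N+\frac{c_1^2}{4C}\,\varepsilon^2\log^2N\ge1+c_0\,\ell(\varepsilon)^2 .$$
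Finally, $\operatorname{dist}(f,H)\le\varepsilon$ and $\ell$ is increasing. Also $f\notin H$, by Theorem 1. $\square$
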